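# Info-Clustering of Hypergraphical Sources in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the complete info-clustering solution of a hypergraphical source can be computed exactly in almost-linear time, whatever the sizes of the hyperedges. Equivalently, the principal sequence of partitions of a coverage function with polynomially bounded weights can be found by a randomized algorithm in time $O(p^{1+\varepsilon})$ for every fixed $\varepsilon>0$, where $p$ is the input size. The same bound follows for the secret key capacity, the minimum rate of communication for omniscience, and weak partition connectivity. Such a bound was previously known for graphs. The main step locates all sets of small slack, up to a small overlap, by learning the randomness that each of them observes.

## I. Introduction

Info-clustering, introduced by Chan, Al-Bashabsheh, Zhou, Kaced and Liu [1], groups random variables whose multivariate mutual information (MMI) exceeds a threshold. The clusters form a hierarchy, which coincides with the principal sequence of partitions (PSP) [2] of the entropy function. The method needs neither an initial solution nor a prescribed number of clusters. Its intended applications, such as the connectome, are very large, and so its usefulness depends on how fast the hierarchy can be found.

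> In this work, we show that for hypergraphical sources, the model proposed in [1] for networks of broadcast links, the exact hierarchy can be computed almost as fast as the input can be read.

### A. Motivation: Information shared by many objects

In a hypergraphical source, independent pieces of information are each observed by a subset of the objects. A piece may be the signal of a neuron with several targets, or a packet held by several users.

Sharing among more than two objects cannot be imitated by pairwise links. If three objects observe one common bit, their MMI is $1$. The only graph with the same two-part cuts is the triangle with weights $1/2$, and its MMI is $3/4$.

The MMI of this model is also of interest outside clustering. It is the secret key capacity, and the total entropy minus the MMI is the minimum rate of communication for omniscience [3], [4], which is the rate of coded cooperative data exchange [5]. In combinatorics, it measures the weak partition connectivity of the hypergraph (see [6]).

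### B. Contributions

For a general source on $n$ objects, [1] uses $O(n^2)$ submodular function minimizations, and Ding, Sadeghi and Rakotoarivelo [7] reduce the cost to that of $O(n)$. For graphs, parametric flow algorithms were given in [8], [9]. Cen, Fleischmann, Li, Li and Panigrahi [10] obtained time $nm^{1+o(1)}$ for $m$ edges.

Two recent results settled the case of graphs. Fleischmann, Li, Saranurak and Wang [11] found directed minimum cuts in almost-linear time, by sampling an arborescence that crosses a minimum cut once. Chandrasekaran and Sagar [12] then computed the cut hierarchy, and hence the PSP, of a graph in almost-linear time.

For hypergraphs of total size $p$, the best exact method we know of is the greedy algorithm for the Dilworth truncation. It uses $n$ minimum cuts per threshold and takes time $np^{1+o(1)}$, even for the MMI alone. We remove the factor $n$.

**Theorem 1.1 (Almost-linear-time info-clustering).** *Fix $\varepsilon>0$ and $b>0$. There is a randomized algorithm with the following guarantee. Its input is a hypergraph without isolated vertices, of total size $p=\sum_e|e|$, with positive integer weights at most $p^b$. It runs in time $O(p^{1+\varepsilon})$. With probability at least $1-p^{-b}$, it returns the tree of all clusters of the source, together with the exact MMI of every cluster.*

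The obstacle specific to hypergraphs is that many disjoint sets can have the same boundary. One large edge can make every subset a minimum cut, and no tree keeps all those sets connected. Edges can also be shared approximately, and at many scales of weight.

In summary, the proof has the following parts:

1. The PSP reduces to covering the sets of small slack by pairs consisting of a region and a *core*, which is an estimate of the randomness that the set observes.
2. A bottom-up exploration by flows finds either a vertex of such a set or an approximation of its boundary. A comparison inequality for shortest flows provides this dichotomy.
3. An approximate boundary either confines the set to a much smaller region or halves the error of the core.

The proof does not use [11] or [12]. Its only heavy tool is almost-linear-time minimum-cost flow [13], [14]. The idea of discounting common neighbors appears in work on vertex connectivity [15], [16]. We also use Borůvka-style random merging, hashing by sampled coordinates [17], and ball carving with geometric radii [18].

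**Organization:** The problem and the covering theorem are stated in §II. Theorem 1.1 is derived from the covering theorem in §III. Covers are constructed in §IV, with the longer proofs in the appendices.

**Notations:** For a vector $x$, we write $x(B)=\sum_{i\in B}x(i)$. We fix a small constant $\delta>0$ and an integer $N\ge 2p$ that exceeds a sufficiently large constant, and we put $\lambda=\lceil\log_2N\rceil$. All integer data are at most $N^{O(1)}$. The constant in $N^{O(\delta)}$ is absolute, while $\tilde O$ hides powers of $\lambda$ that may depend on $\delta$. "With high probability" (w.h.p.) means with probability at least $1-N^{-b'}$ for any prescribed constant $b'$. Random choices are made to $O(\lambda^2)$ bits of precision.

## II. Hypergraphical clustering formulation

### A. Source model

Let $(V,E)$ be a hypergraph with $n=|V|\ge2$ and weights $c(e)$. Every edge $e$ carries $c(e)$ independent uniform bits, and $\mathsf Z_i$ consists of the bits of the edges containing $i$. Let $E(B)$ be the set of edges meeting $B$, and let $\operatorname{vol}(B)=\sum_e|e\cap B|$. The entropy of $\mathsf Z_B$ is $h(B)=c(E(B))$, and its MMI is

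$$I(\mathsf Z_B)=\min_{\mathcal P}\frac{\sum_{C\in\mathcal P}h(C)-h(B)}{|\mathcal P|-1},$$

where $\mathcal P$ ranges over the partitions of $B$ into at least two blocks. The *clusters* at threshold $\gamma$ are the maximal sets $B$ with $|B|\ge2$ and $I(\mathsf Z_B)>\gamma$.

For a partition $\mathcal P$ of $V$, let $k_{\mathcal P}(e)$ be the number of blocks meeting $e$, and put

$$h_\gamma[\mathcal P]=\sum_{C\in\mathcal P}\big(h(C)-\gamma\big)=h(V)+\sum_e c(e)\big(k_{\mathcal P}(e)-1\big)-\gamma|\mathcal P|.\tag{2.1}$$

**Proposition 2.1 ([2], [1, §III-C]).** *There are critical values $\gamma_1<\dots<\gamma_k$ and successively finer partitions $\mathcal P_0=\{V\},\mathcal P_1,\dots,\mathcal P_k$, the last one into singletons, with the following properties. Put $\gamma_0=-\infty$ and $\gamma_{k+1}=\infty$. For $\gamma_i<\gamma<\gamma_{i+1}$, the partition $\mathcal P_i$ is the unique minimizer of $h_\gamma$, and its non-singleton blocks are the clusters. At $\gamma_i$, both $\mathcal P_{i-1}$ and $\mathcal P_i$ are minimizers, and $I(\mathsf Z_C)=\gamma_i$ for $C\in\mathcal P_{i-1}\setminus\mathcal P_i$.*

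**Proposition 2.2 ([13], [14]).** *An exact integral maximum or minimum-cost flow in a network with $m=O(N)$ arcs and integer data at most $N^{O(1)}$ can be found deterministically in time $O(mN^\delta)$.*

### B. Rate vectors and cores

Fix an integer $\gamma\ge1$. For $x\in\mathbb Z_{\ge0}^V$, put

$$f(B)=h(B)-x(B),\qquad \operatorname{sl}(B)=f(B)-\gamma.$$

We call $x$ *feasible* if the *slack* $\operatorname{sl}(B)$ is non-negative for every nonempty $B$. For a feasible $x$,

$$\sum_{C\in\mathcal P}\operatorname{sl}(C)=h_\gamma[\mathcal P]-x(V)\ge0,\tag{2.2}$$

and submodularity gives

$$\operatorname{sl}(X\cup Y)\le\operatorname{sl}(X)+\operatorname{sl}(Y)\quad\text{if }X\cap Y\ne\emptyset.\tag{2.3}$$

**Definition 2.1 (Core).** A *core* is an integer vector $\beta$ on the edges with $0\le\beta\le c$ and $\beta(E)\le\gamma$. We write

$$f_\beta(B)=f(B)-\beta(E(B)).$$

The function $f_\beta$ is a coverage function minus a modular function, so it is submodular. It satisfies $f_\beta(\emptyset)=0$, and $f_\beta(B)\ge\operatorname{sl}(B)\ge0$ for nonempty $B$. It is close to the slack when $B$ observes nearly $\gamma$ bits of the core.

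**Example 2.1.** Since $h(\{t\})\ge\gamma$, there is a core of total weight $\gamma$ on the edges containing any given vertex $t$. It has $f_\beta(B)=\operatorname{sl}(B)$ for all $B\ni t$. If instead $E$ consists of the single edge $V$, of weight $\gamma$, and $x=0$, then every nonempty set has zero slack. No vertex lies in all these sets, but the one core $\beta=c$ serves all of them.

**Theorem 2.1 (Covering).** *Given a feasible $x$ and an integer $\eta\ge1$, one can sample, in time $\operatorname{vol}(V)N^{O(\delta)}$, a family of pairs $(K,\beta)$, where $K\subseteq V$ and $\beta$ is a core supported on $E(K)$, such that:*

1. *every vertex lies in $K$ for at most $N^{O(\delta)}$ pairs;*
2. *for each fixed nonempty $B$ with $\operatorname{sl}(B)\le\eta$, w.h.p. some pair has $B\subseteq K$ and $f_\beta(B)\le2\lambda^{17}\eta$.*

*Proof.* See §IV. ∎

## III. Clustering by covers

### A. Raising the rate vector

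**Lemma 3.1.** *Given a feasible $x$, a set $A\subseteq V$ and an integer $\theta\ge1$, one can find in time $\operatorname{vol}(V)N^{O(\delta)}$ a set $A'\subseteq A$ and a family $\mathcal X$ of nonempty sets covering $A\setminus A'$ such that*

$$\sum_{X\in\mathcal X}\operatorname{sl}(X)\le N^{O(\delta)}\theta|A|,$$

*and such that $x+\theta\mathbf 1_{A'}$ is feasible w.h.p.*

*Proof.* Put $y=\theta\mathbf 1_A$ and $\kappa=4\lambda^{17}$. Apply Theorem 2.1 with every power of two $\eta\le2\theta n$. For each pair $(K,\beta)$, compute the maximal minimizer $X\subseteq K$ of

$$F(X)=f_\beta(X)-\kappa\,y(X).$$

This is a minimum cut problem of size $O(\operatorname{vol}(K))$. Let $\mathcal X$ consist of the nonempty minimizers, and let $A'=A\setminus\bigcup\mathcal X$. Since $F(X)\le F(\emptyset)=0$, we have $\operatorname{sl}(X)\le\kappa y(X)$. The overlap bound in Theorem 2.1 now gives the bound on the total slack.

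To prove feasibility, fix a maximal integer vector $y^*$ with $0\le y^*\le y$ and $x+y^*$ feasible. It suffices to show that every $v$ with $y^*(v)<y(v)$ is covered by $\mathcal X$.

By maximality, such a $v$ lies in a set $B$ with $\operatorname{sl}(B)=y^*(B)\le y(B)$. Take $\eta$ with $y(B)\le\eta<2y(B)$. W.h.p., some pair has $B\subseteq K$ and $F(B)\le0=F(\emptyset)$. For a nonempty $Y\subseteq B$, feasibility of $x+y^*$ gives

$$f(Y)-f(B)\ge-y^*(B\setminus Y)\ge-y(B\setminus Y).$$

As $\beta(E(Y))\le\beta(E(B))$, it follows that $F(Y)\ge F(B)$. Thus $B$ minimizes $F$ among its subsets. For the maximal minimizer $X$,

$$F(X\cup B)\le F(X)+F(B)-F(X\cap B)\le F(X),$$

and so $B\subseteq X$. A union bound over $v$ completes the proof. ∎

### B. Optimal partition at one threshold

**Theorem 3.1.** *For a rational $\gamma>0$ with numerator and denominator at most $N^{O(1)}$, a minimizer of $h_\gamma$ can be found w.h.p. in time $\operatorname{vol}(V)N^{O(\delta)}$.*

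*Proof.* Scale so that $\gamma$ and all weights are integer multiples of $N^3$. Add a singleton edge of weight $\gamma$ at every vertex. This adds the same amount to every $h_\gamma[\mathcal P]$ and makes $x=0$ feasible.

A *pass* starts with $A=V$. For $\theta=1,2,4,\dots$, it applies Lemma 3.1 and replaces $(x,A)$ by $(x+\theta\mathbf 1_{A'},A')$, until $A$ is empty. Feasibility forces this to happen within $O(\lambda)$ steps.

Let $D$ be the increase of $x(V)$ during the pass. At step $\theta$, every vertex of $A$ has already received $\theta-1$, so $\theta|A|\le D+n$. The families found in the pass cover $V$, and slacks only decrease. Merging intersecting sets and using (2.2) and (2.3), we obtain a partition $\mathcal P$ with

$$h_\gamma[\mathcal P]-x(V)\le\Lambda(D+n),\qquad\Lambda=N^{O(\delta)}\le N.\tag{3.1}$$

If $D\le n$, the right side is less than $N^3$. Since $x(V)\le\min h_\gamma$ and all values of $h_\gamma$ are multiples of $N^3$, the partition $\mathcal P$ is optimal, and we stop.

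Otherwise, consider the gap $\min h_\gamma-x(V)$. It exceeded $n$ before the pass, it fell by $D$, and it is now at most $2\Lambda D$. It therefore shrank by a factor of at least $1+1/(2\Lambda)$. Hence there are $O(\Lambda\lambda)$ passes. ∎

### C. Principal sequence of partitions

*Proof of Theorem 1.1.* Let $M$ be the least power of two with $M\ge2n^2$, and call the positive odd multiples of $1/M$ *grid points*. By (2.1), every critical value is a fraction with denominator less than $n$. So no grid point is critical, and at most one critical value lies between consecutive grid points.

Write $\mathcal P(\gamma)$ for the minimizer at a grid point. Then $\mathcal P(1/M)$ consists of the connected components, and $\mathcal P(\gamma)$ consists of singletons for $\gamma>h(V)$. If there are several components, $V$ is a cluster with MMI $0$ and the components are its children.

A *task* consists of grid points $\gamma'<\gamma''$ and a block $C\in\mathcal P(\gamma')$. Its hypergraph is obtained by restricting to $C$, contracting the blocks of $\mathcal P(\gamma'')$, and dropping edges with fewer than two vertices. For a grid point $\gamma$ between $\gamma'$ and $\gamma''$, the partition $\mathcal P(\gamma)$ lies between $\mathcal P(\gamma')$ and $\mathcal P(\gamma'')$. By (2.1), its part inside $C$ is the unique minimizer for the task's hypergraph.

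Start with one task per component, over the whole range of grid points, and discard any task with one vertex. Treat the other tasks as follows.

- If $\gamma',\gamma''$ are consecutive and the task has $k\ge2$ vertices, then $C$ is a cluster and these vertices are its children. By Proposition 2.1, $I(\mathsf Z_C)=\sum_e c(e)(|e|-1)/(k-1)$, summed over the task's edges.
- Otherwise, apply Theorem 3.1 at a median grid point $\gamma$. Contraction gives the task $(\gamma',\gamma,C)$, and restriction gives a task $(\gamma,\gamma'',C')$ for each block $C'$ found.

The quantity $\sum_e(|e|-1)$ of a task equals the sum of that quantity over its subtasks. Task hypergraphs are connected, and their volume is at most twice this quantity. So each of the $O(\lambda)$ levels of recursion has total volume at most $2p$. The running time is $pN^{O(\delta)}$. Take $N=O(p)$ and $\delta$ small enough, and halt any execution that exceeds this bound. ∎

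## IV. Construction of covers

Fix $x$ and $\eta$. In the analysis, $B$ is a fixed nonempty set with $\operatorname{sl}(B)\le\eta$. It is not known to the algorithm.

### A. The network of a core

Consider a pair $(K,\beta)$. Since $f_\beta\ge0$, Hall's theorem gives non-negative integers $a(w,e)$, for $w\in e\cap K$, with

$$\sum_e a(w,e)=x(w),\qquad\sum_w a(w,e)\le c(e)-\beta(e).$$

They are found by one maximum flow. Form a network on $K\cup E(K)\cup\{r\}$, where $r$ is a new root, with the following arcs.

- For $w\in e\cap K$, a *link* $(w,e)$ of capacity $a(w,e)$.
- For each $e$, two links $(r,e)$. The *core link* has capacity $\beta(e)$, and the other has capacity $c(e)-\beta(e)-\sum_wa(w,e)$.
- For $v\in e\cap K$, an arc $(e,v)$ of infinite capacity.

Links have length $0$, and the arcs $(e,v)$ have length $1$. Links of capacity zero are dropped, and $a(S)$ denotes the total capacity of a set $S$ of links.

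For $X\subseteq K$, let $\partial X$ be the set of links $(w,e)$ with $e\in E(X)$ and $w\notin X$. Then

$$a(\partial X)=f(X),\qquad a(\text{non-core links of }\partial X)=f_\beta(X).\tag{4.1}$$

For $t\in R\subseteq K$, a *$(t,R)$-flow* uses only links into $E(R)$ and arcs into $R$. It is conserved at all edges and at $R\setminus\{t\}$, and it ends at $t$. It starts on the *entries*, which are the links into $E(R)$ whose tail is outside $R$. We call $t$ its *center* and $R$ its *region*.

By (4.1) and feasibility, such a flow of value $\gamma$ exists. Unless stated otherwise, we take one of value $\gamma$ and minimum total length. It decomposes into paths, each starting with an entry.

To compute it, merge the non-core entries of each edge into one arc, and afterwards split the flow among them in proportion to capacity. The resulting problem has size $O(\operatorname{vol}(R))$. The split is kept implicit. To sample one of the merged entries, use prefix sums over the links of $e$, skipping the at most $|e\cap R|$ links with tail in $R$.

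Suppose that $t\in B\subseteq K$. An entry $(w,e)$ is

- *inner* if $w\in B$;
- *direct* if it belongs to $\partial B$;
- *outer* if $e\notin E(B)$.

Exactly one of these holds. By looking at the first vertex of $B$ on a path, we obtain:

> **(P)** A path with a direct or outer entry contains a link of $\partial B$. If the entry is outer, the path contains a non-core link of $\partial B$ whose tail lies in $R$.

### B. States and rounds

**Definition 4.1 (State).** A *state* consists of a pair $(K,\beta)$, a *scale* $\sigma>0$, and a partition of $K$ into *atoms* $A_t$, each with a center $t\in A_t$. It is *good* for $B$ if:

1. $B\subseteq K$, and every atom meeting $B$ has its center in $B$;
2. either $\sigma\ge\gamma$, or every center $t\in B$ lies in a set $X\subseteq A_t\cap B$ with $f_\beta(X)\le\sigma$.

A good state satisfies

$$f_\beta(B)\le\sigma+\eta.\tag{4.2}$$

This is clear if $\sigma\ge\gamma$. Otherwise, $\beta(E(B))\ge\beta(E(X))=f(X)-f_\beta(X)\ge\gamma-\sigma$.

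Put $s=\lceil N^{\delta^2}\rceil$ and $Q=N^\delta$.

**Theorem 4.1 (Round).** *Given a state with $\sigma>\lambda^{17}\eta$, one can compute the following, w.h.p. within the stated bounds and in time $\operatorname{vol}(K)N^{O(\delta)}$:*

1. *centered sets $(t,K')$ with $t\in K'\subseteq K$, each vertex lying in at most $N^{O(\delta)}$ of them;*
2. *small sets $K'\subseteq K$ with $\operatorname{vol}(K')\le\operatorname{vol}(K)/Q$, each vertex lying in $\tilde O(s)$ of them;*
3. *states of scale $\sigma/2$ on disjoint subsets of $K$.*

*If the given state is good for $B$, then with probability $1-O(\lambda^{-2})$ either a centered set has $t\in B\subseteq K'$, or a small set contains $B$, or a new state is good for $B$.*

We first deduce the covering theorem.

*Proof of Theorem 2.1.* A *call* on $K$ starts from the state with $\beta=0$, $\sigma=\gamma$ and singleton atoms. This state is good for $B$ if $B\subseteq K$. The first call is on $V$.

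A state with $\sigma\le\lambda^{17}\eta$ outputs its pair $(K,\beta)$. Any other state undergoes a round. Each centered set $(t,K')$ is output with the core at $t$ from Example 2.1. Each small set starts a new call, and the new states are processed within the current call.

A call involves $O(\lambda)$ scales, and its states of equal scale are disjoint. Calls are nested to depth at most $1/\delta$. So each vertex belongs to $\tilde O(s)^{1/\delta}=\tilde O(N^\delta)$ calls. This gives the bounds on overlap and time. A run that exceeds them is abandoned.

Follow $B$ through the good states. There are $O(\lambda/\delta)$ rounds on the way, each failing with probability $O(\lambda^{-2})$. With probability at least $1/2$, we therefore reach a centered set, where $f_\beta(B)\le\eta$, or a final state, where (4.2) gives $f_\beta(B)\le2\lambda^{17}\eta$. Take the union of $\lambda^2$ independent runs. ∎

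The rest of the section proves Theorem 4.1. Put

$$d=\lceil\sigma/\lambda^{17}\rceil,\qquad\text{so that}\qquad\eta\le d\le2\sigma/\lambda^{17}.$$

### C. Exploration

Most of a flow may start on core links, which are already accounted for. We therefore sample only from the remainder.

For each center $t$, compute one $(t,A_t)$-flow, and let $\beta_t(e)$ be its flow on the core link of $e$. The *exposed flow* of a $(t,R)$-flow $g$ equals $g$ on non-core entries and $\max(g-\beta_t,0)$ on core links.

A *draw* from $g$ picks an entry $(w,e)$ in proportion to exposed flow, and then a vertex $v$ in proportion to $g(e,v)$. We call $w$ its *tail* and $v$ its *head*. If no flow is exposed, the draw returns nothing.

In a good state, for $t\in B$,

$$\text{the exposed flow on non-inner entries is at most }3\sigma.\tag{4.3}$$

This is trivial if $\sigma\ge\gamma$. Otherwise, take $X$ as in Definition 4.1. Every path of the $(t,A_t)$-flow with a non-core entry uses a non-core link of $\partial X$, so $\beta_t(E)\ge\gamma-\sigma$. The exposed flow on core links is thus at most $\beta(E)-\beta_t(E)\le\sigma$. By (P) and (4.2), non-inner non-core entries carry at most $f_\beta(B)\le2\sigma$.

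The exploration builds *nodes* at levels $0,\dots,L-1$, where $L$ is a constant with $N(2/s)^L$ a sufficiently small negative power of $N$. A node has a center and a set, which is a union of atoms including the center's atom. The nodes of level $0$ are the atoms. Put

$$J=s\lambda^{19},\qquad\omega=(5\lambda^{19})^{2^L},\qquad P=J\omega s.$$

Each level is processed as follows.

1. The nodes explore one after another. A node with center $t$ starts with $R$ equal to its set and makes $J$ steps. In a step, it computes a $(t,R)$-flow, stores it as a *record*, and makes a draw. It then requests every node of this level whose set contains the tail. A requested node is *full* if it has already accepted $P$ requests. Otherwise it accepts, and its set is added to $R$.
2. Independently, each node is declared *lucky*, and each step is *flagged*, with probability $1/s$. The *survivors* are the lucky nodes and the nodes that end up full.
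3. A node *forwards* to itself if it survives, to every lucky node of its level containing a tail that it drew, and to every survivor of its level containing a tail that it drew at a flagged step.
4. A node *refers* to every node of a lower level containing a tail that it drew at a flagged step.
5. Each survivor gives a node of the next level with the same center. Its set is the union of the sets of the nodes forwarding to that survivor.

The *cargo* of a node is the union of its set and the sets of all nodes that reach it by referrals. A record has the cargo of its node. A record is *stuck* if its center is in $B$ and its inner entries carry at most $d$.

**Lemma 4.1.** *W.h.p., every vertex lies in the cargos of $\tilde O(1)$ nodes and in the regions of $\tilde O(s^3)$ records. If the state is good, then w.h.p. the cargos of the stuck records cover $B$.*

*Proof.* See Appendix A. ∎

### D. Comparison of stuck records

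Since $a(\partial B)\le\gamma+d$, property (P) shows that a stuck record $g$ satisfies

$$a(\partial B)-g(\partial B)\le2d.\tag{4.4}$$

So every stuck record nearly saturates $\partial B$. However, $\partial B$ may lie deep inside its region, and different records may have unrelated entries. The next lemma shows that, in this case, the entries of one record reveal the other.

Let $\operatorname{out}(g)$ be the flow of $g$ on outer entries. Let $j(t)$ be the capacity of the links of $\partial B$ with tail in $A_t$. Let $W(g,R')$ be the total exposed flow of $g$ times the probability that a draw from $g$ has its tail or its head in $R'$.

**Lemma 4.2 (Comparison).** *If $g,g^*$ are stuck records with centers $t,t^*$ and regions $R,R^*$, then*

$$\operatorname{out}(g)\le W(g,R^*)+W(g^*,R)+j(t)+j(t^*)+4d.$$

*Proof.* See Appendix B. ∎

Make $\lambda^{19}$ fresh draws from every record. Its *witnesses* are its center and the tails and heads drawn. Write $g\to g^*$ if a witness of $g$ lies in the region of $g^*$.

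For each record $g^*$, output a centered set. It consists of the center of $g^*$ and the union of the cargos of all records that reach $g^*$ by at most three arrows. By Lemma 4.1, a record has $\tilde O(s^3)$ outgoing arrows, and a vertex is in the cargos of $\tilde O(s)$ records. So a vertex lies in $\tilde O(s^{10})$ of these sets.

**Lemma 4.3.** *In a good state, w.h.p. either one of these centered sets has $t\in B\subseteq K'$, or every stuck record has $\operatorname{out}(g)<15d$.*

*Proof.* By (4.3), a stuck record has exposed flow at most $4\sigma\le4\lambda^{17}d$. So, w.h.p., $W(g,R^*)\ge d$ implies $g\to g^*$ for all stuck $g,g^*$.

Call a stuck record *marked* if $j(t)\ge3d$ or $\operatorname{out}(g)\ge12d$. We claim that any two marked records $g,g^*$ are joined by an arrow in some direction.

Suppose first that $j(t)\ge3d$. The region $R^*$ is a union of atoms. If it contains $A_t$, then $g\to g^*$, because $t$ is a witness of $g$. Otherwise $R^*$ is disjoint from $A_t$. By (4.4), $g^*$ then carries at least $d$ on entries with tail in $A_t\subseteq R$, so $g^*\to g$. The case $j(t^*)\ge3d$ is symmetric. In the remaining case, Lemma 4.2 gives $W(g,R^*)+W(g^*,R)\ge2d$. This proves the claim.

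Now suppose that a stuck record $g_0$, with region $R_0$, has $\operatorname{out}(g_0)\ge15d$. By (P), the links of $\partial B$ with tail in $R_0$ have capacity at least $15d$. An unmarked stuck record carries more than $\gamma-13d$ on direct entries, which is within $14d$ of $a(\partial B)$. It thus carries at least $d$ on entries with tail in $R_0$, and has an arrow to $g_0$.

In a tournament, a vertex of maximum in-degree is reachable from every vertex in at most two steps [19]. Hence some marked record is reachable from every marked record, including $g_0$, in two steps, and from every stuck record in three. Its center is in $B$, and its centered set contains $B$ by Lemma 4.1. ∎

### E. Classification by boundaries

For a vector $u$ on the links with $0\le u\le a$, let $S(u)$ be the set of links on which $u\ge a/2$. For every set $T$ of links,

$$a\big(S(u)\,\triangle\,T\big)\le2\,\|u-a\mathbf 1_T\|_1.\tag{4.5}$$

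We call $a(S\triangle T)$ the *distance* between $S$ and $T$.

**Lemma 4.4 (Hashing).** *Suppose that a list of sets of links is given, each described as a symmetric difference of single links and of groups from a fixed partition of the links. Given $\rho>0$, one can divide the list into random classes, in time $\tilde O(\operatorname{vol}(K)+\text{total description length})$, such that:*

1. *w.h.p., two sets in the same class are at distance at most $\rho\lambda^6$;*
2. *any fixed sublist with pairwise distances at most $\rho$ lies in one class with probability $1-O(\lambda^{-2})$.*

*Proof.* See Appendix C. ∎

Take the records whose non-core entries carry at most $4\sigma$. In a good state, these include all stuck records. For each, let $S_g=S(u)$, where $u$ is its flow on entries and is zero on other links. Because flow is split proportionally, $S_g$ has a description of length $O(\operatorname{vol}(R))$, with the non-core links of each edge as a group.

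Apply Lemma 4.4 with $\rho=132d$. The *body* of a class is the union of the cargos of its records. Every vertex lies in $\tilde O(s)$ bodies. Output the bodies of volume at most $\operatorname{vol}(K)/Q$ as small sets.

There are $\tilde O(Qs)$ other classes. Choose one record $g$ from each, and let $D_0$ consist of the non-core links in the chosen sets $S_g$. Each record contributes capacity at most $8\sigma$, so $a(D_0)=\tilde O(Qs)\,d$.

Sample $\lceil\lambda^2a(D_0)/d\rceil$ links of $D_0$ in proportion to capacity. For each sampled tail $w\ne r$, output the centered set $(w,K)$. Finally, let $D$ consist of $D_0$ and all core links, and put $d_1=200d\lambda^6$.

**Lemma 4.5 (Refinement).** *From $D$ one can compute, w.h.p. in time $\operatorname{vol}(K)N^{O(\delta)}$, states of scale $\sigma/2$ on disjoint subsets of $K$ with the following property. Suppose that $B\subseteq K$, that $a(\partial B\setminus D)\le d_1$, and that the links of $D$ with tail in $B$ have capacity at most $d$. Then one of the states is good for $B$ with probability $1-O(\lambda^{-2})$.*

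*Proof.* See Appendix D. ∎

*Proof of Theorem 4.1.* The round outputs the centered sets and small sets above, and the states of Lemma 4.5. The overlap bounds have been shown. The regions have total volume $\tilde O(s^3)\operatorname{vol}(K)$, so Proposition 2.2 and the overlap bounds give the running time.

Let the state be good. By Lemma 4.3, we may assume that every stuck record has $\operatorname{out}(g)<15d$. Its direct entries then carry at least $\gamma-16d$, and its other entries carry at most $16d$. Its entry flow is therefore within $33d$ of $a\mathbf 1_{\partial B}$ in the $\ell_1$ norm. By (4.5), $S_g$ is at distance at most $66d$ from $\partial B$.

With probability $1-O(\lambda^{-2})$, all stuck records fall in one class, whose body contains $B$ by Lemma 4.1. If this body is small, we are done. Otherwise, the record chosen from the class shows that

$$a(\partial B\setminus D)\le66d+132d\lambda^6\le d_1.$$

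If the links of $D_0$ with tail in $B$ have capacity at least $d$, then w.h.p. one of them is sampled, which gives a centered set $(w,K)$ with $w\in B$. If not, Lemma 4.5 applies. ∎

## V. Conclusion

We showed that the exact info-clustering hierarchy of a hypergraphical source can be computed in time $O(p^{1+\varepsilon})$, for edges of any size. The value at the root of the hierarchy is $I(\mathsf Z_V)$. So the secret key capacity, the omniscience rate $h(V)-I(\mathsf Z_V)$, and the weak partition connectivity are obtained within the same bound.

The algorithm is Monte Carlo, assumes polynomially bounded weights, and has very large constants. It also takes the hypergraph as given, and does not address estimating a source from samples. It remains open whether it can be made deterministic, and whether flow computations of total size $p\operatorname{polylog}p$ suffice.

## Appendix A: Proof of Lemma 4.1

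Let $\omega_\ell$ be the largest number of level-$\ell$ sets containing one vertex, so $\omega_0=1$. Luck and flags are independent of the explorations at their level. By Chernoff bounds, w.h.p. each node has at most $2\lambda^{19}$ flagged steps, and at most $2\lambda^{19}\omega_\ell$ lucky nodes contain a tail that it drew. It therefore forwards to at most $5\lambda^{19}\omega_\ell$ nodes. Hence $\omega_{\ell+1}\le5\lambda^{19}\omega_\ell^2$, and $\omega_\ell\le\omega$ for all $\ell\le L$. We abandon the round if these bounds fail.

A node refers to $\tilde O(1)$ nodes, and chains of referrals have length at most $L$. So a vertex lies in $\tilde O(1)$ cargos. The set of a node is used in its own exploration and in at most $P$ others. So a vertex lies in at most $L\omega(P+1)J=\tilde O(s^3)$ regions.

A level with $n_\ell$ nodes makes at most $n_\ell J\omega$ requests, so at most $n_\ell/s$ nodes become full. The expected number of survivors is at most $2n_\ell/s$. By the choice of $L$, w.h.p. there is no node at level $L$.

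Now let the state be good. Call a node *relevant* if its center is in $B$. Call it *settled* if it has a stuck record or refers to a settled node. The set of a settled node lies in the cargo of a stuck record. It therefore suffices to prove the following for $\ell=0,\dots,L$:

> Every vertex of $B$ lies in the set of a relevant node of level $\ell$, or of a settled node of a lower level.

For $\ell=0$, this is part of Definition 4.1. For the inductive step, we show that w.h.p. every relevant node $u$ of level $\ell$ is settled or forwards to a relevant survivor.

Consider a step of $u$ whose record is not stuck. Its inner entries carry more than $d$, all of it exposed. By (4.3), given the past, the tail drawn lies in $B$ with probability at least $d/(d+3\sigma)\ge1/(4\lambda^{17})$. So, w.h.p., either $u$ has a stuck record or at least $s\lambda^2/8$ of its steps draw a tail in $B$.

Such a tail lies outside the current region. By the induction hypothesis, the step is of one of three types:

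1. the tail lies in a settled node of a lower level;
2. the tail lies in a relevant node of level $\ell$ that is full;
3. the tail lies in a relevant node of level $\ell$ that is added to the region at this step.

If at least $s\lambda^2/16$ steps have type 1 or 2, then w.h.p. one of them is flagged. In that case $u$ is settled or forwards to a relevant survivor. Otherwise, the steps of type 3 involve at least $s\lambda^2/16$ distinct relevant nodes. W.h.p. one of these is lucky, and $u$ forwards to it. A union bound over the nodes completes the induction. ∎

## Appendix B: Proof of Lemma 4.2

Regard $g$ and $g^*$ as flows in the whole network. Since $g$ has minimum length, linear programming duality gives potentials $\pi$ such that, for every arc $\alpha=(i,i')$,

$$\begin{aligned}g(\alpha)>0&\ \Longrightarrow\ \pi(i')-\pi(i)\ge\operatorname{len}(\alpha),\\ g(\alpha)<\operatorname{cap}(\alpha)&\ \Longrightarrow\ \pi(i')-\pi(i)\le\operatorname{len}(\alpha).\end{aligned}\tag{B.1}$$

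We may take $\pi\ge0$, with $\pi=0$ outside $R\cup E(R)$. To see this, take optimal potentials for the region with the source at $0$, and replace negative values by $0$. Potentials do not decrease along flow paths, so this preserves (B.1). Every arc not available to $g$ ends at a point of potential $0$, so (B.1) holds for it too. Choose $\pi^*$ for $g^*$ in the same way.

Put $B^+=B\cup E(B)$. The arcs entering $B^+$ are exactly the links of $\partial B$. Define

$$Y=\{i\notin B^+:\pi(i)>\pi^*(i)\}\subseteq R\cup E(R).$$

Let $\Delta(\alpha)=g(\alpha)-g^*(\alpha)$ if $\alpha$ enters $Y$, and $\Delta(\alpha)=g^*(\alpha)-g(\alpha)$ if $\alpha$ leaves $Y$.

The flow $g$ is conserved throughout $Y$. So is $g^*$, except at the tails of its entries. Therefore

$$\sum_\alpha\Delta(\alpha)=T^*,\tag{B.2}$$

where $T^*$ is the flow of $g^*$ on entries with tail in $Y$.

**Arcs between $Y$ and $B^+$.** The arcs from $Y$ to $B^+$ belong to $\partial B$. By (4.4) for $g^*$, they contribute at least $-2d$ to (B.2).

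Each path of $g^*$ ends in $B^+$, and the paths starting outside $B^+$ carry at least $\gamma-d$. So the total flow of $g^*$ leaving $B^+$ is at most $a(\partial B)-(\gamma-d)\le2d$. The arcs from $B^+$ to $Y$ thus contribute at least $-2d$.

**The other arcs.** Call the remaining arcs that enter or leave $Y$ *regular*. Along a regular arc entering $Y$, the difference $\pi-\pi^*$ strictly increases. If $g(\alpha)<g^*(\alpha)$, then (B.1) would give

$$\pi(i')-\pi(i)\le\operatorname{len}(\alpha)\le\pi^*(i')-\pi^*(i),$$

a contradiction. The argument for a leaving arc is symmetric. Hence $\Delta\ge0$ on regular arcs, and their total is at most $T^*+4d$.

We bound this total from below, one edge $e\in E(R)\setminus E(B)$ at a time. No vertex of $e$ is in $B$. Let $G_e$ and $G_e^*$ be the flows of $g$ and $g^*$ on the links into $e$ whose tail is outside $R\cup R^*$. Let $q_e$ be the fraction of the outflow of $g$ at $e$ that goes to $R^*$. Let $q_e^*$ be the fraction of the outflow of $g^*$ at $e$ that goes to $R$. A fraction of zero outflow is taken to be $0$.

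- Suppose that $e\notin Y$. If $v\notin R^*$ and $g(e,v)>0$, then $\pi(v)\ge1$ and $\pi^*(v)=0$. So $(e,v)$ is a regular arc entering $Y$, and it carries no flow of $g^*$. These arcs contribute at least $(1-q_e)G_e$.
- Suppose that $e\in Y$. The links counted in $G_e$ are regular arcs entering $Y$, and they contribute $G_e-G_e^*$. The arcs $(e,v)$ with $v\notin R$ are regular arcs leaving $Y$, and they carry no flow of $g$. They contribute at least $(1-q_e^*)G_e^*$.

In both cases, the regular arcs at $e$ contribute at least $(1-q_e)G_e-q_e^*G_e^*$. Summing over $e$,

$$\sum_e(1-q_e)G_e\le T^*+\sum_eq_e^*G_e^*+4d.\tag{B.3}$$

It remains to pass to exposed flow. The unexposed flow of $g$ on outer entries is at most $\sum_{e\notin E(B)}\beta_t(e)$. This is at most $j(t)$, by (P) applied to the $(t,A_t)$-flow.

The left side of (B.3) is the outer entry flow of $g$ with neither tail nor head in $R^*$. It is therefore at least $\operatorname{out}(g)-W(g,R^*)-j(t)$.

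On the right side, $T^*$ counts non-core entries of $g^*$ with tail in $R$. The sum counts outer entry flow of $g^*$ with tail outside $R$ and head in $R$. These are disjoint, so together they are at most $W(g^*,R)+j(t^*)$. The lemma follows. ∎

## Appendix C: Proof of Lemma 4.4

Select each link $\ell$ independently with probability $\min(1,a(\ell)/(2\rho))$, and give each selected link a random $\lambda^2$-bit label. Hash a set to the XOR of the labels of its selected links. After computing the hash of every group, this takes near-linear time in the descriptions.

Two sets at distance at most $\rho$ collide with probability at least $1/2$. Two sets at distance more than $\rho\lambda^2$ collide with probability $\exp(-\Omega(\lambda^2))$. Repeat $\lambda^2$ times, and form the bipartite graph that joins each set to its bucket in each repetition. W.h.p., all pairs of the first kind share a bucket, and no pair of the second kind does.

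Now repeatedly choose a remaining vertex of this graph, and remove a ball around it in the remaining graph. The radius is geometric, stopping at each step with probability $\lambda^{-2}$. The sets in one ball form a class.

W.h.p., every radius is at most $\lambda^4$. Two sets in one class are then joined through at most $\lambda^4$ buckets, which proves the first claim.

The fixed sublist and its buckets induce a subgraph of diameter at most $4$. Consider the first ball to meet this subgraph. By memorylessness of the radius, it contains the whole subgraph with probability at least $1-4\lambda^{-2}$. This proves the second claim. ∎

## Appendix D: Proof of Lemma 4.5

Call the links of $D$ *known* and the others *unknown*. Put $\tau=d_1\lambda^4$.

**New atoms.** Start with singleton atoms. An atom $R$ with center $t$ is *active* if there is a $(t,R)$-flow of value $\tau$ that avoids the known links. An inactive atom stays inactive when it grows, because a flow for a larger region contains one for the smaller region.

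Perform $\lambda^2$ iterations of the following steps.

1. Each active atom computes such a flow $g$, split proportionally among the unknown entries of each edge.
2. Each unknown link $\ell$ receives an independent uniform $U_\ell\in[0,1]$, common to all atoms. An active atom *accepts* its entry $\ell$ if $U_\ell\le g(\ell)/\tau$. It chooses one accepted entry, if there is any.
3. Each atom is independently made a sender or a receiver by a fair coin. Consider a sender that chose an entry with tail $w$. If $w$ is the root or a deleted vertex, the sender is deleted. If $w$ lies in a receiver, the sender merges into it, and the receiver keeps its center.

To implement step 2, sort the unknown links of each edge by $U_\ell/a(\ell)$. An atom $R$ need only test, at each edge, the first link whose tail is outside $R$. Since the atoms are disjoint, an iteration takes time $\operatorname{vol}(K)N^{O(\delta)}$.

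An active atom accepts some entry with probability at least $1-\exp(-1)$, and so it disappears with probability at least $1/8$. W.h.p., no active atom remains at the end.

A *mistake* occurs when an atom with center in $B$ accepts a non-inner entry. Accepting a direct entry requires $U_\ell\le a(\ell)/\tau$ for an unknown link of $\partial B$. This has probability at most $d_1/\tau$ in one iteration.

By (P), every path with an outer entry uses an unknown link of $\partial B$ with tail in its own atom. The atoms are disjoint, so the outer entries of all atoms centered in $B$ carry at most $d_1$ in total. One of them is accepted with probability at most $d_1/\tau$.

The probability of any mistake is therefore at most $2\lambda^2d_1/\tau=2\lambda^{-2}$. Without mistakes, induction shows that no vertex of $B$ is deleted, and that every atom meeting $B$ has its center in $B$. Assume this from now on.

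**New cores.** Move the tail of every known link to the root. This does not decrease any cut. For each final atom $R$ with center $t$, compute a $(t,R)$-flow of value $\gamma$ in the modified network. Split the flow proportionally among the known links of each edge. Let $u_t$ be the flow on known links, regarded as a vector on the original links.

Let $t\in B$. Known links occur only as entries in the modified network. The paths with unknown entries carry less than $\tau$, because the atom is inactive. Known links with original tail in $B$ carry at most $d$. Known links into edges outside $E(B)$ carry at most $d_1$, since each such path later uses an unknown link of $\partial B$. Hence

$$\|u_t-a\mathbf 1_{\partial B}\|_1\le(d+d_1)+(\eta+\tau+d+d_1)\le2\tau.$$

By (4.5), $S(u_t)$ is at distance at most $4\tau$ from $\partial B$.

Apply Lemma 4.4 to the sets $S(u_t)$ of all final atoms, with $\rho=8\tau$ and with the known links of each edge as a group. Each class gives a state of scale $\sigma/2$, whose atoms are those of the class. To define its core $\beta'$, choose one set $S_0$ in the class, and let $\beta'(e)$ be the capacity of the links of $S_0$ into $e$. If the total exceeds $\gamma$, reduce it to $\gamma$ arbitrarily.

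With probability $1-O(\lambda^{-2})$, all atoms meeting $B$ fall in one class, and its set $S_0$ is at distance at most $9\tau\lambda^6$ from $\partial B$. The reduction of $\beta'$ is then at most $\eta+9\tau\lambda^6$. The first condition of Definition 4.1 holds for this state.

For the second condition, let $t\in B$ be the center of an atom $R$. As $R$ is inactive, there is a set $X_0$ with $t\in X_0\subseteq R$ such that the unknown links of $\partial X_0$, in the original network, have capacity less than $\tau$. Put $X=X_0\cap B$.

Every link of $\partial X\setminus\partial B$ has its tail in $B$ and belongs to $\partial X_0$. Thus $a(\partial X\setminus\partial B)\le\tau+d\le2\tau$, and

$$\beta'(E(X))\ge a(\partial X\cap S_0)-(\eta+9\tau\lambda^6)\ge f(X)-2\tau-\eta-18\tau\lambda^6.$$

Consequently, for large $N$,

$$f_{\beta'}(X)\le20\tau\lambda^6=4000\,d\lambda^{16}\le8000\,\sigma/\lambda\le\sigma/2.$$

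The state is good for $B$. ∎
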